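\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\capa}{cap}

\title{The Landau-Kolmogorov Problem for the Stokes Operator on an Arbitrary Planar Open Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the planar case of the Xie-Heywood problem on domain-independent pointwise bounds for the Stokes operator $A$. We prove that $\|u\|_\infty^2\leqslant C\|u\|_2\|Au\|_2$ on every open set $\Omega\subset\R^2$, with an absolute constant $C$. In contrast with the Laplacian, the whole plane is not extremal: Xie's sharp three-norm inequality for $\R^2$ fails on some bounded smooth domains. We also prove a logarithmic bound for the Green matrix of every open set of finite area, and show that a boundary point is regular for the planar Stokes system if and only if it satisfies Wiener's condition. No assumption is made on the boundary or on the connectivity of $\Omega$.\\
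MSC2020 (primary): 35Q30, 26D10, 41A17.\\
MSC2020 (secondary): 31A15, 76D07.
\end{abstract}

\section{Introduction}

An inequality of Landau-Kolmogorov type bounds an intermediate norm of a function by the norms of the function and of a differential expression applied to it. We study the Taikov case, in which the first norm is uniform and the other two are $L_2$-norms, for the Stokes operator.

Let $\Omega\subset\R^2$ be a non-empty open set, and let $\mathcal V$ be the space of smooth divergence-free fields with compact support in $\Omega$. Denote by $H$ and $V$ the closures of $\mathcal V$ in $L_2$ and in $H^1$. All fields are extended by zero to $\R^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L_2$, and $\|\cdot\|_E$ for the norm of $L_2(E)$. {\it The Stokes operator} $A$ is the non-negative self-adjoint operator in $H$ for which $Au=f$ means that $u\in V$, $f\in H$ and
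\begin{equation}\label{weak}
(\nabla u,\nabla v)=(f,v)
\end{equation}
for all $v\in V$. By interior regularity, fields in its domain $\mathcal D(A)$ are continuous inside $\Omega$. Let $T(\Omega)\in(0,+\infty]$ be the least constant in the inequality
\begin{equation}\label{three}
\|u\|_\infty^2\leqslant T\left(\|u\|\,\|Au\|+\|\nabla u\|^2\right),\qquad u\in\mathcal D(A).
\end{equation}
Since $\|\nabla u\|^2\leqslant\|u\|\|Au\|$, the last term can be dropped if $T$ is doubled.

W.~Xie~\cite{Xie91,Xie95} showed that, for the Dirichlet Laplacian in two and three dimensions, the sharp whole-space inequalities of this kind hold on every open set; see also D.~Li~\cite{Li}. The problem of extending such bounds to the Stokes operator was raised by Xie and pursued by J.\,G.~Heywood~\cite{Hey01,Hey14}, with a view to the Navier-Stokes equations in non-smooth domains. The obstacle is the lack of a maximum principle. Xie~\cite{Xie97} found the sharp inequalities in $\R^2$ and $\R^3$; in our notation, $T(\R^2)=\frac1{4\pi}$. We treat only the planar problem, which consists of two questions.
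\begin{itemize}
\item[(Q1)] Is $T(\Omega)$ bounded by an absolute constant?
\item[(Q2)] Is $T(\Omega)\leqslant T(\R^2)$ for every $\Omega$, as for the Laplacian?
\end{itemize}

Pointwise bounds for the planar Stokes system are known in the following cases:
\begin{enumerate}
\item smooth bounded domains, by $H^2$-regularity and Agmon's inequality;
\item bounded Lipschitz domains, by F.~Gabel and P.~Tolksdorf~\cite{GT} and by J.~Geng and Z.~Shen~\cite{GS};
\item John domains, where J.~Choi and D.~Kim~\cite{CK} proved a logarithmic bound for the Green matrix, even for measurable coefficients;
\item bounded simply connected domains, through the theorem of S.~Mayboroda and V.~Maz'ya~\cite{MM14} that solutions of the biharmonic Dirichlet problem in an arbitrary planar domain have bounded gradient.
\end{enumerate}
In the first three cases the constants depend on the geometry of $\Omega$. The fourth result is the closest to ours. It requires the stream function to vanish on the whole boundary, whereas in a multiply connected domain the stream function takes different constant values on different boundary components. To our knowledge, even the finiteness of $T(\Omega)$ for each individual open set was unknown.

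\subsection{Related problems}

{\sl Boundary regularity.} Wiener's criterion describes the boundary points at which solutions of the Dirichlet problem for the Laplacian attain their boundary values. For its extensions to higher-order equations and to the Lam\'e system we refer to~\cite{Maz,MM18}. We know of no earlier criterion for the Stokes system in general domains.

{\sl The Navier-Stokes equations.} A positive answer to (Q1) gives at once
\[
|((u\cdot\nabla)u,Au)|\leqslant C\|u\|^{1/2}\|\nabla u\|\,\|Au\|^{3/2},\qquad \left\|e^{-tA}f\right\|_\infty\leqslant Ct^{-1/2}\|f\|
\]
for $u\in\mathcal D(A)$ and $f\in H$, with absolute constants. The first is the estimate of the non-linear term on which the classical construction of strong solutions rests.

\subsection{Contribution and organization of the paper}

The results of the paper are:
\begin{itemize}
\item a positive answer to (Q1) (Theorem~\ref{thm_uniform});
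\item a logarithmic bound for the Green matrix, with an absolute constant (Theorem~\ref{thm_green});
\item Wiener's criterion for the planar Stokes system (Theorem~\ref{thm_wiener});
\item a negative answer to (Q2) (Theorem~\ref{thm_wall}).
\end{itemize}
Section~\ref{sec_point} treats the problem for a single functional. Sections~\ref{sec_uniform} and~\ref{sec_boundary} contain the positive results, and Section~\ref{sec_wall} the counterexample. Throughout, $C$ and $c$ denote positive absolute constants, $B_r=B(0,r)$ is the open disc, and $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{Main ideas of the proof}

For (Q2) we follow the scheme that D.~Skorokhodov~\cite{Sko}, building on S.\,B.~Stechkin's method, used on an interval. There a point functional is represented through the solution $w_\lambda$ of a resolvent equation, and the sharp constants are read off from the dependence of $\|w_\lambda\|$ on $\lambda$. The $L_2$-norm of the resolvent kernel is also central in Xie's work.

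In our setting the scheme gives $T(\Omega)=2\sup\lambda\|w_\lambda\|^2$. For a wall with two apertures we compute the dependence on $\lambda$ to second order. At one value of $\lambda$ the leading term equals the whole-plane value and the next term is positive. This answers (Q2).

For (Q1) we use an energy identity for the fourth-order equation of the stream function $\psi$, and compare scales (in~\cite{Sko} an energy identity for a fourth-order equation compares points). Our identity shows that the modulus of the mean velocity over a disc is almost increasing in the radius. It comes from testing the equation with $\chi\psi$, where $\chi$ is a cut-off function, in the spirit of the weighted identities of~\cite{MM14}. The difficulty is that $\chi\psi$ need not be admissible unless $\chi$ is locally constant on $\R^2\setminus\Omega$. The main new tool, Lemma~\ref{lem_collapse}, makes it so at a cost in $H^2$ controlled by the ordinary capacity.

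\section{Pointwise case}
\label{sec_point}

Let $\ell$ be a linear functional on $\mathcal D(A)$, continuous in the graph norm. For $\lambda>0$ the operator $A+\lambda$ is an isomorphism of $\mathcal D(A)$ onto $H$. Hence there is a unique $w_\lambda\in H$ such that
\[
\ell(u)=\lambda(w_\lambda,u)+(w_\lambda,Au),\qquad u\in\mathcal D(A).
\]

\begin{lemma}\label{lem_point}
\begin{enumerate}
\item The least constant $T_\ell$ such that $\ell(u)^2\leqslant T_\ell\left(\|u\|\|Au\|+\|\nabla u\|^2\right)$ on $\mathcal D(A)$ is $T_\ell=2\sup_{\lambda>0}\lambda\|w_\lambda\|^2$.
\item If $\ell$ is continuous on $V$, then the function
\begin{equation}\label{g}
g(\lambda)=\sup_{v\in\mathcal V}\left(2\ell(v)-\|\nabla v\|^2-\lambda\|v\|^2\right)
\end{equation}
satisfies $g'(\lambda)=-\|w_\lambda\|^2$. In particular,
\begin{equation}\label{gdiff}
g\left(\lambda e^{-h}\right)-g\left(\lambda e^h\right)\leqslant hT_\ell,\qquad \lambda,h>0.
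\end{equation}
\end{enumerate}
\end{lemma}

Clearly, $T(\Omega)$ is the supremum of $T_\ell$ over the functionals $\ell(u)=e\cdot u(x)$ with $x\in\Omega$ and $|e|=1$. For $\Omega=\R^2$ the Fourier transform gives $\|w_\lambda\|^2=\frac1{8\pi^2}\int(|\xi|^2+\lambda)^{-2}\,{\rm d}\xi=\frac1{8\pi\lambda}$, which recovers $T(\R^2)=\frac1{4\pi}$.

\subsection{Proof of Lemma~\ref{lem_point}}

For fixed $\lambda$ and for fixed $u\neq0$, respectively,
\[
\sup_{u\ne0}\frac{\ell(u)^2}{\|(A+\lambda)u\|^2}=\|w_\lambda\|^2,\qquad \inf_{\lambda>0}\frac{\|(A+\lambda)u\|^2}{2\lambda}=\|u\|\|Au\|+\|\nabla u\|^2.
\]
Interchanging two suprema gives the first assertion. For the second, write $\ell(v)=(b,(A+1)^{1/2}v)$ with $b\in H$, and let $\nu$ be the spectral measure of $b$. The supremum in~\eqref{g} may be taken over $V$, so
\[
g(\lambda)=\int\frac{1+t}{\lambda+t}\,{\rm d}\nu(t),\qquad \|w_\lambda\|^2=\int\frac{1+t}{(\lambda+t)^2}\,{\rm d}\nu(t).
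\]
Integrating $-g'(\lambda)\leqslant T_\ell/(2\lambda)$ yields~\eqref{gdiff}. \qed

\section{Uniform case}
\label{sec_uniform}

\begin{theorem}\label{thm_uniform}
For every open set $\Omega\subset\R^2$ and every $u\in\mathcal D(A)$,
\[
\|u\|_\infty^2\leqslant C\|u\|\,\|Au\|.
\]
Equivalently, $\lambda\|w_\lambda\|^2\leqslant C$ for all $\lambda>0$ and all functionals $\ell(u)=e\cdot u(x)$ with $x\in\Omega$, $|e|=1$.
\end{theorem}

If $\Omega$ has finite area $|\Omega|$, then $\|v\|\leqslant C|\Omega|^{1/2}\|\nabla v\|$ on $V$, and~\eqref{weak} has a unique solution $u\in V$ for every $f\in L_2$. {\it The Green matrix} $G(x,y)$ is the kernel of the map $f\mapsto u$. It is smooth off the diagonal of $\Omega\times\Omega$.

\begin{theorem}\label{thm_green}
If $|\Omega|<\infty$, then for all distinct $x,y\in\Omega$,
\[
|G(x,y)|\leqslant C\log\left(2+\frac{|\Omega|}{|x-y|^2}\right).
\]
\end{theorem}

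Both theorems follow from two lemmas. For a compact set $K$, put
\[
\capa K=\inf\left\{\|v\|_{H^1(\R^2)}^2\,:\,v\in C_0^\infty(\R^2),\ v=1\text{ near }K\right\}.
\]

\begin{lemma}\label{lem_collapse}
There is an absolute constant $\kappa_0\in(0,1]$ with the following property. Let $K\subset\overline{B_3}$ be compact and $\capa K<\kappa\leqslant\kappa_0$. Then there is a smooth $1$-Lipschitz map $\Phi:\R^2\to\R^2$ such that $D\Phi=0$ near $K$, $|\Phi(x)-x|\leqslant\frac14$ for all $x$, and
\begin{equation}\label{collapse}
\|\phi\circ\Phi-\phi\|_{H^2(\R^2)}\leqslant C\sqrt\kappa\,\|\phi\|_{C^3}
\end{equation}
for every smooth function $\phi$ supported in $\overline{B_2}$.
\end{lemma}

Fix a smooth radial function $\chi$ supported in $\overline{B_2}$, with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $B_1$, and set $\chi_r(x)=\chi(x/r)$. Take any point of the plane as the origin and define
\[
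\gamma(r)=\capa\left(\overline{B_3}\setminus r^{-1}\Omega\right),\qquad r>0.
\]
Every $u\in V$ equals $\nabla^\perp\psi$ for a unique $\psi\in H^2_{\rm loc}(\R^2)$ with $\psi(0)=0$.

\begin{lemma}\label{lem_energy}
There is a smooth function $k$, depending only on $\chi$, supported in $\overline{B_2}$ and with $\int k=1$, such that for every $u=\nabla^\perp\psi\in V$ the means $a(r)=a_u(r)=\int k(x)\nabla\psi(rx)\,{\rm d}x$ have the following properties.
\begin{enumerate}
\item We have $\int_0^\infty r|a'(r)|^2\,{\rm d}r\leqslant C\|\nabla u\|^2$, and for $b\in\R^2$,
\begin{equation}\label{force}
\left(D^2\psi,D^2(\chi_r\,b\cdot x)\right)=-4\pi r\,b\cdot a'(r).
\end{equation}
\item Let $f\in L_2$ and $R>0$, and let~\eqref{weak} hold for all $v\in V$ supported in $B_{3R}$. Then, with $N=|a(R)|^2+\|\nabla u\|_{B_{4R}}^2+R^2\|f\|^2$,
\begin{equation}\label{local}
\sup_{0<r\leqslant R}|a(r)|^2+\int_0^R\gamma(r)|a(r)|^2\,\frac{{\rm d}r}r\leqslant CN.
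\end{equation}
\item If, in addition, $\gamma<\kappa_0$ on $(0,R]$, then $\int_0^R\|\nabla u\|_{B_{4r}}^2\frac{{\rm d}r}r\leqslant CN$.
\end{enumerate}
\end{lemma}

Note that $|a(r)|\leqslant C\|u\|/r$, and that $|a(r)|\to|u(0)|$ as $r\to0$ if the origin is a Lebesgue point of $u$.

\subsection{Proof of Lemma~\ref{lem_collapse}}

We may assume that $K\neq\emptyset$. The map $\Phi$ will be a composition of contractions attached to dyadic squares. Their strengths come from the equilibrium flow on a tree, a standard discrete model of logarithmic capacity (cf.~\cite{BP}).

{\sl Step 1. The tree.} Choose $v\in C_0^\infty$ with $v=1$ near $K$ and $\|v\|_{H^1}^2<\kappa$. Subdivide $Q_0=[-3,3]^2$ dyadically into closed squares, and let $x_Q$ and $d_Q$ be the centre and the side of a square $Q$. Fix a generation so fine that $v=1$ on each of its squares that meets $K$, and call these squares {\it leaves}. Let $\mathcal T$ consist of the leaves and all their ancestors. Put $c_Q=1$ for leaves. For other $Q\in\mathcal T$ put $c_Q=s_Q/(1+s_Q)$, where $s_Q$ is the sum of $c_{Q'}$ over the children $Q'\in\mathcal T$ of $Q$. Set
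\[
p_Q=\prod_{P\supsetneq Q}(1-c_P)>0,\qquad \mu_Q=c_Qp_Q,\qquad \mu=\mu_{Q_0}\leqslant1.
\]
Since $s_Q(1-c_Q)=c_Q$, each $\mu_P$ is the sum of $\mu_Q$ over the children of $P$, and hence over the leaves in $P$. For a leaf $Q$, the sum $\sum_{P\supseteq Q}\mu_P$ telescopes to $1$. Multiplying by $\mu_Q$ and summing over the leaves, we get $\sum_P\mu_P^2=\mu$. Therefore the function $W=\sum_P\mu_Pd_P^{-1}{\bf 1}_P$ satisfies
\[
\|W\|^2\leqslant2\sum_P\sum_{Q\subseteq P}\mu_P\mu_Q\frac{d_Q}{d_P}\leqslant4\mu.
\]
Comparing the means of $v$ over the successive ancestors of a leaf $Q$ by the Poincar\'e inequality, we find $1\leqslant C\|v\|+C\sum_{P\supseteq Q}d_P^{-1}\int_P|\nabla v|$. Multiply by $\mu_Q$ and sum again: $\mu\leqslant C\mu\|v\|+C\int W|\nabla v|\leqslant C\sqrt{\mu\kappa}$. Thus
\begin{equation}\label{mu}
\mu+\|W\|^2\leqslant C\kappa.
\end{equation}

{\sl Step 2. Stopping.} Let $\mathcal S$ be the set of $Q\in\mathcal T$ such that $c_P<\frac14$ for all $P\supsetneq Q$. For $Q\in\mathcal S$ put $\theta_Q=c_Q$ if $c_Q<\frac14$, and $\theta_Q=1$ otherwise. The squares with $\theta_Q=1$ cover $K$. Write $Q^m$ for the ancestor of $Q$ with side $2^md_Q$. For $Q\in\mathcal S$ we have $\theta_Q\leqslant4c_Q$ and $p_{Q^m}\leqslant(4/3)^mp_Q$. Hence
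\begin{equation}\label{pack}
p_P\sum_{Q\in\mathcal S,\ Q^m=P}\theta_Q\leqslant4\left(\tfrac43\right)^m\mu_P,\qquad P\in\mathcal T,\ m\geqslant0.
\end{equation}
Taking $P=Q_0$ gives $\sum_{\mathcal S}\theta_Qd_Q\leqslant C\kappa$. Moreover, for $x\in\R^2$ and $R\geqslant d$,
\begin{equation}\label{pack2}
\sum\left\{\theta_Q\,:\,Q\in\mathcal S,\ d_Q=d,\ |x_Q-x|\leqslant R\right\}\leqslant C\sqrt{R/d}.
\end{equation}
Indeed, these squares lie in a bounded number of squares $P\in\mathcal T$ with $d_P\leqslant R$, and we apply~\eqref{pack} with $\mu_P\leqslant p_P$ and $\frac43<\sqrt2$.

{\sl Step 3. The map.} Let $h(y)=\eta(|y|)\,y/|y|$, where $\eta$ is smooth, $0\leqslant\eta'\leqslant1$, $\eta(t)=t$ on $[0,2]$, and $\eta$ is constant on $[3,\infty)$. The matrix $Dh$ is symmetric with eigenvalues in $[0,1]$, and $|D^ih(y)|\leqslant C(1+|y|)^{-i}$ for $i=0,1,2$. List $\mathcal S$ as $Q_1,\ldots,Q_n$ in order of non-decreasing side, and use the index $j$ in place of $Q_j$. Define $\Phi_0={\rm id}$ and
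\[
y_j=\Phi_{j-1}(x_j),\qquad F_j(y)=y-\theta_jd_j\,h\left(\frac{y-y_j}{d_j}\right),\qquad\Phi_j=F_j\circ\Phi_{j-1}.
\]
Put $\Phi=\Phi_n$. All these maps are $1$-Lipschitz, so
\begin{equation}\label{contract}
DF_j(\Phi_{j-1}(x))=(1-\theta_j)I\qquad\text{if }|x-x_j|\leqslant2d_j.
\end{equation}
In particular, $D\Phi=0$ near $K$. Also $|\Phi(x)-x|\leqslant C\sum\theta_jd_j\leqslant C\kappa$, which is at most $\frac14$ if $\kappa_0$ is small.

We claim that there is an absolute constant $L\geqslant1$ such that
\begin{equation}\label{sep}
|\Phi_{j-1}(x)-\Phi_{j-1}(x')|\geqslant\tfrac12|x-x'|\qquad\text{if }r:=|x-x'|\geqslant Ld_j.
\end{equation}
We argue by induction on $j$, the case $j=1$ being trivial. For $i<j$, applying $F_i$ changes the vector $\Phi_{i-1}(x)-\Phi_{i-1}(x')$ by at most $C\theta_id_i$. If $|x-x_i|\geqslant4r$, then by the induction hypothesis the segment joining $\Phi_{i-1}(x)$ and $\Phi_{i-1}(x')$ is at distance at least $|x-x_i|/4$ from $y_i$. In this case the change is at most $C\theta_id_i\,r/|x-x_i|$. Group the squares by their side $d$ and by their dyadic distance from $x$. By~\eqref{pack2} the total change is at most
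\[
C\sum_{d\leqslant d_j}d\sum_{m\geqslant0}2^{-m}\sqrt{2^mr/d}\leqslant C\sqrt{rd_j}\leqslant CL^{-1/2}r,
\]
where $C$ does not depend on $L$. This proves~\eqref{sep} for large $L$.

{\sl Step 4. Second derivatives.} By the chain rule, in operator norms,
\begin{equation}\label{chain}
|D^2\Phi(x)|\leqslant\sum_j|D^2F_j(\Phi_{j-1}(x))|\prod_{i>j}|DF_i(\Phi_{i-1}(x))|.
\end{equation}
Let $P^*$ denote the closed disc with centre $x_P$ and radius $2d_P$. Fix $x\in Q_0$ and $Q=Q_j$. Let $m\geqslant0$ be the least number for which $P=Q^m$ satisfies $x\in P^*$. The discs of all strict ancestors of $P$ also contain $x$, so by~\eqref{contract} the product in~\eqref{chain} is at most $p_P$. If $m\geqslant1$, minimality gives $|x-x_Q|\geqslant2^{m-1}d_Q$. Consequently,
\[
|D^2F_j(\Phi_{j-1}(x))|\leqslant C\theta_Qd_Q^{-1}4^{-m}=C\theta_Qd_P^{-1}2^{-m}.
\]
This follows from~\eqref{sep} when $2^{m-1}\geqslant L$, and is trivial otherwise. Summing over $Q$ with given $P$ and $m$ by~\eqref{pack}, and then over $m$, we obtain
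\[
|D^2\Phi|\leqslant C\sum_P\mu_Pd_P^{-1}{\bf 1}_{P^*}\qquad\text{on }Q_0.
\]
For $0\leqslant z\in L_2$ we have $\int_{P^*}z\leqslant C\int_P\mathcal Mz$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. By duality, the maximal theorem and~\eqref{mu}, it follows that $\|D^2\Phi\|_{Q_0}\leqslant C\|W\|\leqslant C\sqrt\kappa$. Interpolation with the bound on $\Phi-{\rm id}$ gives $\|\Phi-{\rm id}\|_{H^2(Q_0)}\leqslant C\sqrt\kappa$. Since $|D\Phi|\leqslant1$ and $\phi\circ\Phi$ is supported in $Q_0$, the chain rule yields~\eqref{collapse}. \qed

\subsection{Proof of Lemma~\ref{lem_energy}}

{\sl Step 1. The kernel.} The field $\Delta^2(\chi x)$ is the product of $x$ and a radial function supported in $1\leqslant|x|\leqslant2$. Hence it equals $\nabla\sigma$, where $\sigma$ is smooth, radial, constant on $B_1$ and supported in $\overline{B_2}$. Also $\int\sigma=-\int x_1\Delta^2(\chi x_1)=0$. So
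\[
k(x)=-\frac1{4\pi|x|^2}\int_0^{|x|}\sigma(t)\,t\,{\rm d}t
\]
is smooth and supported in $\overline{B_2}$, and $4\pi r\,\partial_r\left(r^{-2}k(x/r)\right)=r^{-2}\sigma(x/r)$. For every $\psi\in W^{1,1}_{\rm loc}$, integration by parts gives
\[
\int\psi\,\Delta^2(\chi_r\,b\cdot x)\,{\rm d}x=-\int r^{-2}\sigma(x/r)\,b\cdot\nabla\psi\,{\rm d}x=-4\pi r\,b\cdot a'(r),
\]
which proves~\eqref{force}. Apply this formula with $b=e_1$ and $\psi=x_1\log|x|$, for which $\Delta^2\psi=4\pi\partial_1\delta$. The left side is $-4\pi$ and the right side is $-4\pi\int k$. Thus $\int k=1$.

Introduce the weighted energy
\begin{equation}\label{eps}
\varepsilon(r)^2=\frac1r\int_{B_{4r}}|x|\,|\nabla u|^2\,{\rm d}x,\qquad\text{so that}\qquad\int_0^R\varepsilon(r)^2\,\frac{{\rm d}r}r\leqslant4\|\nabla u\|_{B_{4R}}^2.
\end{equation}
Since $D^2(\chi_r\,b\cdot x)$ is supported in $r\leqslant|x|\leqslant2r$, identity~\eqref{force} gives $r|a'(r)|\leqslant C\varepsilon(r)$. The first assertion follows.

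{\sl Step 2. Estimates at one scale.} Let $0<r\leqslant R$. Replacing $u$, $f$, $\Omega$ by $u(r\,\cdot)$, $r^2f(r\,\cdot)$, $r^{-1}\Omega$, we assume that $r=1$, and write $a$, $\varepsilon$, $\gamma$ for the values at $1$.

The function $\omega=\psi-a\cdot x$ satisfies $\omega(0)=0$ and $\int k\nabla\omega=0$, and no non-zero affine function does. By the Schwarz inequality, $\int_{B_4}|D^2\omega|\leqslant C\varepsilon$. The Poincar\'e inequality and the embedding $W^{2,1}(B_4)\subset C(\overline{B_4})\cap H^1(B_4)$ now give
\begin{equation}\label{omega}
\|\omega\|_{H^1(B_4)}+\|D^2\omega\|_{B_4\setminus B_{1/4}}\leqslant C\varepsilon.
\end{equation}
Write $\chi\psi=\chi\omega+\chi\,a\cdot x$. From~\eqref{force} and~\eqref{omega} we get the energy identity
\begin{equation}\label{identity}
\left(D^2\psi,D^2(\chi\psi)\right)=\int\chi|\nabla u|^2\,{\rm d}x-2\pi\left(|a|^2\right)'+O(\varepsilon^2).
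\end{equation}

Let $K=\left(\overline{B_3}\setminus B_{1/2}\right)\setminus\Omega$. Choose $\nabla^\perp\psi_n\in\mathcal V$ converging to $u$ in $V$, with $\psi_n(0)=0$; then $\psi_n\to\psi$ in $H^2(B_4)$. Let $\zeta\in C_0^\infty\left(B_4\setminus\overline{B_{1/4}}\right)$ be a fixed function equal to $1$ near $\overline{B_3}\setminus B_{1/2}$. If $a\neq0$, the function $\zeta\,a\cdot(a-\nabla\psi_n)/|a|^2$ equals $1$ near $K$. By~\eqref{omega}, this proves the first of the inequalities
\begin{equation}\label{capbound}
|a|^2\capa K\leqslant C\varepsilon^2,\qquad\gamma|a|^2\leqslant C\|\nabla u\|_{B_4}^2.
\end{equation}
The second is proved in the same way, with $\zeta\in C_0^\infty(B_4)$ equal to $1$ near $\overline{B_3}$.

Suppose that $\capa K<\kappa_0$. We claim that
\begin{equation}\label{thin}
\|\nabla u\|_{B_4}^2-2\pi\left(|a|^2\right)'\leqslant C\left(\varepsilon^2+|a|\,\|f\|+\|f\|^2\right).
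\end{equation}
If $\varepsilon=0$, the left side vanishes. Otherwise, by~\eqref{capbound} we can choose $\kappa\in(\capa K,\kappa_0]$ with $\kappa|a|^2\leqslant C\varepsilon^2$. Take $\Phi$ from Lemma~\ref{lem_collapse} and put $\tilde\chi=\chi\circ\Phi$. This function equals $1$ on $B_{3/4}$, vanishes outside $B_{9/4}$ and is locally constant near $K$. So $\nabla\tilde\chi=0$ near $\R^2\setminus\Omega$, and therefore $\nabla^\perp(\tilde\chi\psi_n)\in\mathcal V$. In the limit, $v=\nabla^\perp(\tilde\chi\psi)$ is admissible in~\eqref{weak}. As $|\nabla\tilde\chi|\leqslant C$,
\[
\left(D^2\psi,D^2(\tilde\chi\psi)\right)=(f,v)\leqslant C(|a|+\varepsilon)\|f\|.
\]
The function $(\tilde\chi-\chi)\psi$ is supported in the annulus $\frac12<|x|<3$, on which $H^2$ is an algebra. By~\eqref{collapse} and~\eqref{omega}, its $H^2$-norm is at most $C\sqrt\kappa\,(|a|+\varepsilon)\leqslant C\varepsilon$. Hence replacing $\chi$ by $\tilde\chi$ changes the left side of~\eqref{identity} by $O(\varepsilon^2)$. Since $\|\nabla u\|_{B_4}^2\leqslant\int\chi|\nabla u|^2+\varepsilon^2$, we obtain~\eqref{thin}.

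If instead $\capa K\geqslant\kappa_0$, then $|a|\leqslant C\varepsilon$ by~\eqref{capbound}. In this case both $\gamma|a|^2$ and $\left|\left(|a|^2\right)'\right|$ are at most $C\varepsilon^2$.

{\sl Step 3. Integration over the scales.} We combine the two cases, using the second inequality in~\eqref{capbound}, and undo the scaling. For $0<r\leqslant R$,
\[
c\,\gamma(r)|a(r)|^2-2\pi r\frac{{\rm d}}{{\rm d}r}|a(r)|^2\leqslant C\left(\varepsilon(r)^2+r|a(r)|\,\|f\|+r^2\|f\|^2\right).
\]
Divide by $r$ and integrate over $[s,R]$. With $S=\max_{[s,R]}|a|$, estimate~\eqref{eps} gives
\[
|a(s)|^2+\int_s^R\gamma|a|^2\,\frac{{\rm d}r}r\leqslant CN+CS\sqrt N.
\]
The same inequality at a point where the maximum $S$ is attained shows that $S^2\leqslant CN$. Letting $s\to0$, we get~\eqref{local}. If $\gamma<\kappa_0$ on $(0,R]$, then~\eqref{thin} holds at every scale $r\leqslant R$, and the same integration proves the third assertion. \qed

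\subsection{Proofs of main results of Section~\ref{sec_uniform}}

\begin{proof}[Proof of Theorem~\ref{thm_uniform}]
Take $x\in\Omega$ as the origin and apply~\eqref{local} with $f=Au$. For every $R>0$,
\[
|u(x)|^2\leqslant C\left(R^{-2}\|u\|^2+\|\nabla u\|^2+R^2\|Au\|^2\right).
\]
It remains to minimize in $R$ and to use $\|\nabla u\|^2\leqslant\|u\|\|Au\|$. The equivalent form follows from Lemma~\ref{lem_point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_green}]
Put $R=|x-y|/8$, $R_1=R+|\Omega|^{1/2}$ and $\Lambda=\log\left(2+|\Omega|/|x-y|^2\right)$. For every $v\in V$ and every choice of the origin, the first assertion of Lemma~\ref{lem_energy} and the Schwarz inequality give
\begin{equation}\label{logmean}
|a_v(R)|\leqslant|a_v(R_1)|+\int_R^{R_1}|a_v'|\,{\rm d}r\leqslant C\sqrt\Lambda\,\|\nabla v\|.
\end{equation}
Let $f$ be smooth with compact support in $\Omega\cap B(x,R)$, and let $u$ solve~\eqref{weak}. Equip $V$ with the product $(\nabla\cdot,\nabla\cdot)$, and let $u_0$ be the orthogonal projection of $u$ onto the subspace of fields vanishing outside $B(x,4R)$. Then $z=u-u_0$ is orthogonal to all fields of $V$ supported in $B(x,4R)$, and also to those supported in the disjoint disc $B(y,4R)$. By~\eqref{logmean} and~\eqref{local}, applied to $z$ with zero force,
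\[
|z|\leqslant C\sqrt\Lambda\,\|\nabla z\|\qquad\text{a.e. on }B(x,R)\cup B(y,R).
\]
Hence $\|\nabla z\|^2=(f,z)\leqslant C\sqrt\Lambda\,\|f\|_{L_1}\|\nabla z\|$. It follows that $|u|=|z|\leqslant C\Lambda\|f\|_{L_1}$ a.e. on $B(y,R)$. Concentrating $f$ at $x$ completes the proof.
\end{proof}

\section{Case of a boundary point}
\label{sec_boundary}

Let the origin lie on $\partial\Omega$. We call it {\it regular for the Stokes system} if $u(x)\to0$ as $x\to0$, $x\in\Omega$, for every $u\in\mathcal D(A)$. By Theorem~\ref{thm_uniform} and density, it is equivalent to require this only of the fields $u=(A+1)^{-1}f$ with $f\in\mathcal V$. If $|\Omega|<\infty$, one may use $A^{-1}f$ instead.

\begin{theorem}\label{thm_wiener}
Let $\Omega\subset\R^2$ be any open set. The point $0\in\partial\Omega$ is regular for the Stokes system if and only if
\begin{equation}\label{wiener}
\int_0^1\gamma(r)\,\frac{{\rm d}r}r=\infty.
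\end{equation}
\end{theorem}

The quantity $\gamma(r)$ is comparable with the capacity of the condenser $\left(\overline{B_{3r}}\setminus\Omega,B_{6r}\right)$. So~\eqref{wiener} is the classical Wiener condition (see, {\it e.g.},~\cite{HKM}), and the Stokes system and the Laplacian have the same regular points.

\subsection{Proof of Theorem~\ref{thm_wiener}}

{\sl Sufficiency.} Let~\eqref{wiener} hold and $u\in\mathcal D(A)$. By~\eqref{local}, $a(r)\to0$ along some sequence $r\to0$. By the Poincar\'e inequality, moving the origin to a point $x\in B_r$ changes $a(r)$ by at most $C\|\nabla u\|_{B_{3r}}$. Applying~\eqref{local} at each such point with $R=r$, we obtain
\[
\sup_{\Omega\cap B_r}|u|^2\leqslant C\left(|a(r)|^2+\|\nabla u\|_{B_{5r}}^2+r^2\|Au\|^2\right).
\]
The right side tends to $0$ along our sequence, and the left side is monotone in $r$.

{\sl Necessity.} Suppose that $\Gamma(R)=\int_0^R\gamma(r)\frac{{\rm d}r}r$ is finite. Since $\gamma(r)\leqslant C\gamma(s)$ for $r\leqslant s\leqslant2r$, we have $\gamma(r)\to0$ as $r\to0$. So for small $r$ Lemma~\ref{lem_collapse} applies to $K=\overline{B_3}\setminus r^{-1}\Omega$, with $\kappa$ arbitrarily close to $\gamma(r)$. After rescaling, the fields $\nabla^\perp(\phi\circ\Phi)$ belong to $\mathcal V$. Use them in~\eqref{weak} with $\phi=\chi\,b\cdot x$, and compare with~\eqref{force}. This gives, for $u\in\mathcal D(A)$,
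\[
r|a_u'(r)|\leqslant C\sqrt{\gamma(r)}\,\|\nabla u\|_{B_{4r}}+Cr\|Au\|.
\]
By the Schwarz inequality and the third assertion of Lemma~\ref{lem_energy}, for small $R$,
\begin{equation}\label{variation}
\int_0^R|a_u'(r)|\,{\rm d}r\leqslant C\sqrt{\Gamma(R)N}+CR\|Au\|.
\end{equation}

Let $0<\delta<1$. There are $\tau\in(0,1)$ and $\phi\in C_0^\infty(B_2)$ with $\phi=x_1$ on $B_{2\tau}$ and $\|D^2\phi\|<\delta$: take $\phi=x_1\eta(\log|x|)$, where $\eta$ decreases from $1$ to $0$ slowly enough. Apply Lemma~\ref{lem_collapse} to this $\phi$ at a small scale $s$, and put $R=\tau s$. For all sufficiently small $s$ we get $z\in\mathcal V$ with $\|\nabla z\|\leqslant2\delta$ and $|a_z(R)-e_1|\leqslant\delta$. Let $u=(1+R^2A)^{-1}z$. By the spectral theorem,
\[
\|\nabla u\|\leqslant2\delta,\qquad R\|Au\|=R^{-1}\|z-u\|\leqslant2\delta.
\]
Hence $|a_u(R)-e_1|\leqslant C\delta$ and $N\leqslant C$. By~\eqref{variation}, $|a_u(r)-e_1|\leqslant C\delta+C\sqrt{\Gamma(R)}$ for all $r\leqslant R$. Choosing first $\delta$ and then $s$ small, we make this less than $\frac12$. Then $a_u(r)\not\to0$, so $u$ does not tend to $0$ at the origin. \qed

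\section{Case of a wall with two apertures}
\label{sec_wall}

For large $M$, let $I=(-1,1)$, $J=(M^2,M^2+M)$ and
\[
\Omega_M=\R^2\setminus\left\{(x,0)\,:\,x\notin I\cup J\right\}.
\]

\begin{theorem}\label{thm_wall}
As $M\to\infty$,
\[
T(\Omega_M)\geqslant\frac1{4\pi}\left(1+\frac{1+o(1)}{6\log M}\right).
\]
Moreover, there are bounded smooth domains $\Omega$ with $T(\Omega)>\frac1{4\pi}$.
\end{theorem}

Let $\rho\in C_0^\infty(I)$ be a probability density and $\ell(v)=\int\rho(x)v_2(x,0)\,{\rm d}x$. This functional is continuous on $V$, and $T_\ell\leqslant T(\Omega_M)$. Put $\rho_n=\int\rho(x)\sin(n\arccos x)\,{\rm d}x$. For a sequence $y=(y_n)_{n\geqslant1}$ set $y_0=0$ and
\[
P(y)=\sum_{n\geqslant1}\frac{(y_{n+1}-y_{n-1})^2}n.
\]
The next lemma describes the function~\eqref{g}.

\begin{lemma}\label{lem_wall}
There is an absolute constant $c_0\in\R$ such that, with
\[
t=t(\lambda)=\frac\lambda8\left(6\log M+\frac12\log\frac1\lambda+c_0\right),\qquad y^*=\left(\frac{\rho_1}{1+t},\frac{\rho_2}2,\frac{\rho_3}3,\ldots\right),
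\]
we have, for large $M$ and $1\leqslant\lambda\log M\leqslant2$, uniformly in $\rho$,
\[
2\pi g(\lambda)=\sum_{n\geqslant2}\frac{\rho_n^2}n+\frac{\rho_1^2}{1+t}-\frac{3\lambda}{16}P(y^*)+O\left(\lambda^2\log\frac1\lambda\right).
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem_wall}}

In the given range, each negative power of $M$ is smaller than any fixed power of $\lambda$ once $M$ is large. We write $\alpha=\lambda^2\log\frac1\lambda$.

{\sl Step 1. Reduction to the wall.} For $v\in\mathcal V$, the trace $\phi=v_2(\cdot,0)$ belongs to $C_0^\infty(I\cup J)$ and has zero integral. In the Fourier variables $(s,\xi)$ we have $s\hat v_1+\xi\hat v_2=0$ and $\hat\phi(s)=\frac1{2\pi}\int\hat v_2\,{\rm d}\xi$. Hence
\[
\|\nabla v\|^2+\lambda\|v\|^2=\frac1{4\pi^2}\iint\frac{|\hat v_2|^2}{U}\,{\rm d}s\,{\rm d}\xi,\qquad U=\frac{s^2}{(s^2+\xi^2)(s^2+\xi^2+\lambda)}.
\]
Direct integration gives $\frac1{2\pi}\int U\,{\rm d}\xi=1/m(s)$, where
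\[
m(s)=2|s|+2\sqrt{s^2+\lambda}+\frac{2\lambda}{|s|}.
\]
By the Schwarz inequality, $\|\nabla v\|^2+\lambda\|v\|^2\geqslant q(\phi):=\frac1{2\pi}\int m|\hat\phi|^2\,{\rm d}s$.

Conversely, let $\phi\in C_0^\infty(I\cup J)$ have zero integral. Equality holds for the divergence-free field $v\in H^1(\R^2)$ with $\hat v_2=mU\hat\phi$. Its trace is $(0,\phi)$, since $v_1$ is odd in $x_2$. To see that $v\in V$, subtract $\nabla^\perp(\Psi(x_1)\eta(x_2))\in\mathcal V$, where $\Psi,\eta\in C_0^\infty(\R)$, $\Psi'=\phi$ and $\eta=1$ near $0$. The difference is a divergence-free $H^1_0$-field in each half-plane. Such fields are $H^1$-limits of smooth divergence-free fields compactly supported in the half-plane~\cite[Section~III.4]{Gal}. Thus
\[
g(\lambda)=\sup\left\{2\int\rho\phi-q(\phi)\,:\,\phi\in C_0^\infty(I\cup J),\ \int\phi=0\right\}.
\]

{\sl Step 2. Elimination of the wide aperture.} Set
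\[
D(\phi)=\frac1{2\pi}\int|s||\hat\phi|^2\,{\rm d}s,\qquad E(\phi)=\iint\log\frac1{2|x-x'|}\,\phi(x)\phi(x')\,{\rm d}x\,{\rm d}x'.
\]
If $\int\phi=0$, then $q(\phi)=q_0(\phi)+\frac{2\lambda}\pi E(\phi)$, where the form $q_0$ has the symbol
\[
2|s|+2\sqrt{s^2+\lambda}=4|s|+\int_0^\lambda\frac{{\rm d}\mu}{\sqrt{s^2+\mu}}.
\]
The last term corresponds to the kernel $\frac1\pi\int_0^\lambda K_0(\sqrt\mu\,|x|)\,{\rm d}\mu$, where $K_0$ is the Macdonald function. This kernel is $O(x^{-2})$, and so is the kernel of $D$ away from $0$. For $|x|\leqslant2$, the expansion $K_0(z)=\log\frac1z+{\rm const}+O\left(z^2\log\frac1z\right)$ shows that it equals
\begin{equation}\label{kernel}
\frac\lambda\pi\left(\log\frac1{2|x|}+\frac12\log\frac1\lambda+c_1\right)+O(\alpha)
\end{equation}
with an absolute constant $c_1$.

Write $\phi=\varphi+\zeta$ with $\varphi\in C_0^\infty(I)$ and $\zeta\in C_0^\infty(J)$, and let $Q=\int\varphi=-\int\zeta$. For $x\in I$ and $x'\in J$ we have $\log(2|x-x'|)=\log(2M^2)+O(M^{-1})$. Therefore
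\begin{multline*}
q(\phi)=q_0(\varphi)+q_0(\zeta)+\frac{2\lambda}\pi\left(E(\varphi)+E(\zeta)+2Q^2\log(2M^2)\right)\\
+O\left(M^{-1}\right)\|\varphi\|_{L_1}\|\zeta\|_{L_1}.
\end{multline*}
We minimize over $\zeta$ for fixed $\varphi$. The arcsine distribution minimizes the logarithmic energy among signed densities of unit mass on $J$, and $J$ has logarithmic capacity $M/4$. So $E(\zeta)\geqslant Q^2\log\frac2M$. Also $\|\zeta\|_{L_1}^2\leqslant M\|\zeta\|^2\leqslant M\lambda^{-1/2}q_0(\zeta)$, so the error term is at most $q_0(\zeta)+C\alpha\|\varphi\|_{L_1}^2$ in modulus. This gives a lower bound.

For the upper bound, let $\zeta$ be $-Q$ times the arcsine distribution on $[M^2+2,M^2+M-2]$, convolved with a fixed smooth probability density supported in $[-1,1]$. The arcsine potential is maximal on its interval, so $E(\zeta)\leqslant Q^2\log\frac2{M-4}$. The functions $\zeta$ and $\zeta'$ are bounded by $C|Q|M^{-1/2}$ and have $L_1$-norms at most $C|Q|$, so $q_0(\zeta)\leqslant CQ^2M^{-1/2}$. The two bounds and~\eqref{kernel} give, with $c_0=c_1+2\log8$,
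\begin{equation}\label{reduced}
\inf_\zeta q(\varphi+\zeta)=4D(\varphi)+\frac{8t}\pi Q^2+\frac{3\lambda}\pi E(\varphi)+O(\alpha)\|\varphi\|_{L_1}^2.
\end{equation}

{\sl Step 3. Fourier expansion.} Write $\varphi(\cos\theta)=\frac1{2\pi}\sum_{n\geqslant1}y_n\sin n\theta$, $0<\theta<\pi$. Then
\[
\int\rho\varphi=\frac1{2\pi}\sum\rho_ny_n,\qquad Q=\frac{y_1}4,\qquad D(\varphi)=\frac1{8\pi}\sum ny_n^2,\qquad E(\varphi)=\frac{P(y)}{32}.
\]
The third formula holds because $D(\varphi)$ is the Dirichlet integral of the harmonic extension of $\varphi$ to a half-plane, which is the conformal image of a half-strip under the cosine. The fourth follows from the expansion $-\log(2|\cos\theta-\cos\theta'|)=\sum_{n\geqslant1}\frac2n\cos n\theta\cos n\theta'$.

Let $|y|$ denote the $l_2$-norm. Since $\|\varphi\|_{L_1}\leqslant C|y|$, formula~\eqref{reduced} yields
\[
2\pi g(\lambda)=\sup_y\left(2\sum\rho_ny_n-\sum ny_n^2-ty_1^2-\frac{3\lambda}{16}P(y)+O(\alpha)|y|^2\right).
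\]
The sequences arising from $C_0^\infty(I)$ are dense in the space with the norm $\left(\sum ny_n^2\right)^{1/2}$, so in both the upper and the lower estimate $y$ may range over this whole space. As $|\rho_n|\leqslant1$ and $t>0$, we have $|y^*|\leqslant C$. For $y=y^*+z$ the expression under the supremum is
\[
\sum\rho_ny_n^*-\frac{3\lambda}{16}P(y^*)-\sum nz_n^2-tz_1^2+O(\lambda)\left(|z|+|z|^2\right)+O(\alpha).
\]
The terms containing $z$ vanish at $z=0$, and their sum never exceeds $C\lambda^2$. The lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm_wall}}

Let $\rho$ concentrate at $0$. Then $\rho_n\to\sin\frac{\pi n}2$, and $y^*\to\left(\frac1{1+t},0,-\frac13,0,\frac15,\ldots\right)$ in $l_2$. Since
\[
\sum_{j\geqslant2}\frac1{2j}\left(\frac1{2j-1}+\frac1{2j+1}\right)^2=\sum_{j\geqslant2}\left(\frac1{(2j-1)^2}-\frac1{(2j+1)^2}\right)=\frac19,
\]
the sum of the second and third terms in Lemma~\ref{lem_wall} tends to
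\[
F(\lambda)=\frac1{1+t}-\frac{3\lambda}{16}\left(\frac12\left(\frac1{1+t}+\frac13\right)^2+\frac19\right).
\]
The first term does not depend on $\lambda$, so it cancels in~\eqref{gdiff} before we pass to the limit.

For large $M$ there is $\lambda_0=\frac{4+o(1)}{3\log M}$ with $t(\lambda_0)=1$. Take $h=\lambda_0^{2/3}$. By~\eqref{gdiff} and Lemma~\ref{lem_wall},
\[
F\left(\lambda_0e^{-h}\right)-F\left(\lambda_0e^h\right)\leqslant2\pi h\,T(\Omega_M)+O\left(\lambda_0^2\log\frac1{\lambda_0}\right).
\]
We have $\lambda t'(\lambda)=t-\frac\lambda{16}$. Hence the third derivative of $F$ with respect to $\log\lambda$ is bounded in our range, and
\[
-\lambda_0F'(\lambda_0)=\frac14\left(1-\frac{\lambda_0}{16}\right)+\frac{3\lambda_0}{16}\left(\frac{11}{24}-\frac5{24}\right)+O(\lambda_0^2)=\frac14\left(1+\frac{\lambda_0}8\right)+O(\lambda_0^2).
\]
Dividing by $2h$ and using Taylor's formula, we arrive at
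\[
\pi T(\Omega_M)\geqslant\frac14\left(1+\frac{\lambda_0}8\right)-C\lambda_0^{4/3}\log\frac1{\lambda_0},
\]
which is the first assertion.

Finally, fix $M$ so large that the right side exceeds $\frac14$, and exhaust $\Omega_M$ by an increasing sequence of bounded smooth domains $\Omega^{(n)}$. For fixed $\rho$, the functions~\eqref{g} of these domains converge pointwise to that of $\Omega_M$. So~\eqref{gdiff} holds for $\Omega_M$ with $\liminf_nT(\Omega^{(n)})$ in place of $T_\ell$. The argument above then gives $\liminf_nT(\Omega^{(n)})>\frac1{4\pi}$. \qed

\end{document}
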